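\documentclass[12pt]{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\fix}{Fix}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}

\title[Smooth quotients and the Fano index]{Smooth quotients of abelian varieties and the Fano index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Auffarth and Lucchini Arteche determined the smooth quotients $A/G$ of an abelian variety of dimension $n\geq 3$ by a finite group that fixes the origin and acts irreducibly on the tangent space. We give a short proof of their theorem that uses no classification of reflection groups or of invariant lattices, and no computer calculation. The bound $n+1$ for the index of a Fano manifold limits the number of reflections that fail to commute with a suitably chosen one, and this determines the pair $(A,G)$.
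\end{abstract}

\maketitle

\section{Introduction}

Projective space is a quotient of a power of an elliptic curve in two classical ways: as a symmetric power of $\PP^1$, and as a complete linear system on the curve. These constructions appear in the study of Galois embeddings by Yoshihara \cite{Yoshi} and Auffarth \cite{Auff}. They also belong to the theory of complex crystallographic reflection groups, which were classified by Popov \cite{Popov}. For groups coming from root systems, Looijenga \cite{Looijenga} and Bernstein and Schwarzman \cite{BS} identified the quotients as weighted projective spaces. In another direction, Hwang and Mok \cite{HM} showed that a Fano manifold of Picard number 1 that is a finite image of an abelian variety is a projective space. Their theorem does not describe the covering.

In \cite{ALA}, Auffarth and Lucchini Arteche proved that in dimension at least 3 the two classical constructions give all smooth quotients by irreducible groups fixing the origin. Their proof runs through the Shephard--Todd list \cite{ST}. It treats the infinite families by analyzing equivariant isogenies, and the sporadic groups by means of Popov's tables and a computer search for singular points. Their later work on complex tori \cite{ALA2} relies on this proof. The smooth quotients can also be extracted from the work of Rains \cite{Rains}, who shows that the quotient by any irreducible complex crystallographic reflection group is a weighted projective space and lists the weights. That argument too goes case by case and is partly done by computer.

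Our aim is to prove the theorem of \cite{ALA} without any of these lists. We work over $\CC$.

\begin{theorem}[Auffarth--Lucchini Arteche]\label{main}
Let $G$ be a non-trivial finite group of automorphisms fixing the origin of an abelian variety $A$ of dimension $n\geq 3$. The following are equivalent.
\begin{itemize}
\item[(1)] $A/G$ is smooth and $T_0A$ is an irreducible representation of $G$.
\item[(2)] $A/G$ is smooth and has Picard number $1$.
\item[(3)] $A/G\cong\PP^n$.
\item[(4)] $A\cong E^n$ for an elliptic curve $E$, and exactly one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item $G=C^n\rtimes S_n$, where $C$ is a non-trivial group of automorphisms of $E$ fixing the origin, $C^n$ acts factor by factor and $S_n$ permutes the factors;
\item $G=S_{n+1}$ permutes the coordinates of
\[A\cong\{(x_1,\ldots,x_{n+1})\in E^{n+1}\mid x_1+\cdots+x_{n+1}=0\}.\]
\end{enumerate}
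\end{itemize}
\end{theorem}

The two examples exclude each other because $|C|^n n!>(n+1)!$. In (a) the quotient is $\mathrm{Sym}^n(E/C)\cong\mathrm{Sym}^n\PP^1\cong\PP^n$. In (b), Abel's theorem identifies it with the linear system $|(n+1)[0]|\cong\PP^n$ on $E$. This is the known implication $(4)\Rightarrow(3)$, cf.~\cite{Auff}. The implication $(3)\Rightarrow(2)$ is clear and $(2)\Rightarrow(1)$ takes a few lines, so the content of the theorem is $(1)\Rightarrow(4)$.

We prove it by bounding one integer from both sides. The ramification divisor of $A\to A/G$ has class $hH$, where $H$ is a suitably normalized invariant Hermitian form. The number $h-2$ counts, with multiplicities, classes of reflections that do not commute with a chosen one. Irreducibility then gives $h\geq n+1$, and equality leads directly to (a) or (b). On the other hand, if $H$ is the class of a line bundle on the smooth variety $A/G$, then $h\leq n+1$ by the bound for the Fano index \cite{KO}. It is easy to descend $2H$ to $A/G$. Removing the factor 2 is the only step that needs $n\geq 3$, and it fails for the exceptional surface of \cite{ALAQ}.

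The model for this argument is Looijenga's setting. There $h$ is the dual Coxeter number, which equals $n+1$ only in types $A_n$ and $C_n$. Several other ideas are borrowed. Root lattices and the integrality of products of the maps $1-r$, for reflections $r$, come from \cite{Popov}. Line bundles on which reflections act trivially along their fixed divisors are central in \cite{BS} and \cite[\S2.1]{Rains}. The use of an element without eigenvalue 1 in Lemma \ref{root lattice} is taken from \cite{ALA}. No result of these papers is assumed. Beyond basic algebraic geometry, we use the Chevalley--Shephard--Todd criterion, the Appell--Humbert theorem, Kempf's descent lemma and Kodaira vanishing.

The reduction to the irreducible case \cite[Thm.~2.7]{ALA} comes out along the way.

\begin{theorem}[Auffarth--Lucchini Arteche]\label{reduction}
Let $G$ be a finite group of automorphisms fixing the origin of an abelian variety $A$. If $A/G$ is smooth and $A^G$ is finite, then $(A,G)$ is a direct product of pairs $(A_i,G_i)$ with $A_i/G_i$ smooth and $T_0A_i$ irreducible.
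\end{theorem}

Section \ref{sec roots} contains the general facts on smooth quotients: the implication $(2)\Rightarrow(1)$, Theorem \ref{reduction} and a criterion for descent. Section \ref{sec irred} proves $(1)\Rightarrow(4)$. We define and bound $h$ in Sections \ref{sec weights} and \ref{sec ram}, recognize the two examples in Section \ref{sec equality}, and remove the factor 2 in Section \ref{sec two}.

\section{Root curves on abelian varieties with smooth quotient}\label{sec roots}

\subsection{Generalities}
From now on $A=V/\Lambda$ is an abelian variety of dimension $n$, and $G\subset\mathrm{GL}(V)$ is a non-trivial finite group preserving $\Lambda$ such that $X=A/G$ is smooth. Let $\pi:A\to X$ be the quotient map. Fix a $G$-invariant positive definite Hermitian form $H$ on $V$, linear in the first variable. Put $\omega=\operatorname{Im}H$ and $\zeta_m=e^{2\pi i/m}$.

We call $r\in G$ a \emph{reflection} if $1-r$ has rank one, whatever the order of $r$. The Chevalley--Shephard--Todd criterion, whose proof needs no classification \cite[Ch.~V, \S5]{Bourbaki}, gives:
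\begin{equation}\label{CST}
\text{the stabilizer in $G$ of every point of $A$ is generated by reflections.}
\end{equation}
This applies in particular to $G$, the stabilizer of $0$.

The \emph{root line} of a reflection $r$ is $\ell=(1-r)V$. The group $\Lambda_\ell=\Lambda\cap\ell$ contains $(1-r)\Lambda$, so $E_\ell=\ell/\Lambda_\ell$ is an elliptic curve in $A$, called a \emph{root curve}. The reflections with root line $\ell$ form, with the identity, a group $G_\ell$ that acts faithfully on $E_\ell$. Hence $G_\ell$ is cyclic of order $m_\ell\in\{2,3,4,6\}$. If $r\in G_\ell$ acts on $\ell$ by $\zeta$, and $p_\ell$ is the orthogonal projection onto $\ell$, then
\[1-r=(1-\zeta)p_\ell.\]
It follows that a $G$-stable subspace of $V$ either contains $\ell$ or is orthogonal to $\ell$. This is enough to prove $(2)\Rightarrow(1)$.

\begin{proposition}
If $X$ has Picard number $1$, then $V$ is irreducible.
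\end{proposition}

\begin{proof}
Take a root line $\ell$ and put $B=\sum_{g\in G}E_{g\ell}$. Suppose $B\neq A$. The pullback to $X$ of an ample class on $(A/B)/G$ is then numerically non-trivial, but has degree zero on the curve $\pi(E_\ell)$. This is impossible in Picard number 1. So the lines $g\ell$ span $V$. A $G$-stable subspace contains all of them or is orthogonal to all of them, so it is $V$ or $0$.
\end{proof}

\subsection{The root lattice}

\begin{lemma}\label{root lattice}
If the root lines span $V$, then $\Lambda=\sum_\ell\Lambda_\ell$.
\end{lemma}

\begin{proof}
Choose reflections $r_1,\ldots,r_n$ with independent root lines $\ell_1,\ldots,\ell_n$, and put $g=r_1\cdots r_n$. If $gv=v$, then
\[r_1^{-1}v-v=r_2\cdots r_nv-v\in\ell_1\cap(\ell_2+\cdots+\ell_n)=0.\]
Repeating this argument, we find that every $r_i$ fixes $v$, so $v=0$. Thus $1-g$ is invertible.

Let $\Lambda^0=\sum_\ell\Lambda_\ell$, a $G$-stable subgroup. Given $\lambda\in\Lambda$, write $\lambda=(1-g)v$. If a reflection $r$ with root line $\ell$ fixes $v$ modulo $\Lambda$, then $(1-r)v\in\Lambda_\ell$, so $r$ fixes $v$ modulo $\Lambda^0$. By \eqref{CST}, $g$ is a product of such reflections. Hence $\lambda\in\Lambda^0$.
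\end{proof}

\begin{proof}[Proof of Theorem \ref{reduction}]
The root lines span $V$ because $V^G=0$. Write $V$ as an orthogonal sum of irreducible subspaces $V_i$. Each root line lies in one of them. So $G=\prod G_i$, where $G_i$ is generated by the reflections with root line in $V_i$, and Lemma \ref{root lattice} gives $\Lambda=\bigoplus(\Lambda\cap V_i)$. With $A_i=V_i/(\Lambda\cap V_i)$ we get $X=\prod A_i/G_i$, and each factor is smooth since $X$ is.
\end{proof}

\subsection{Descent of line bundles}
By the Appell--Humbert theorem \cite[\S\S2.2--2.3]{BL}, line bundles on $A$ correspond to pairs $(H',\chi)$. Here $H'$ is a Hermitian form whose imaginary part is integral on $\Lambda$, called the \emph{class} of the bundle, and $\chi:\Lambda\to U(1)$ is a \emph{semicharacter} for $H'$:
\[\chi(v+w)=\chi(v)\chi(w)(-1)^{\operatorname{Im}H'(v,w)}.\]
The correspondence respects tensor products and pullback by homomorphisms. We write $L(H',\chi)$ for the bundle.

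Call a line bundle \emph{centered} if its restriction to each root curve has the form $\OO(d[0])$. Equivalently, the points of a divisor of this restriction add up to $0$.

\begin{lemma}\label{trivial chi}
If $\chi$ is trivial on every $\Lambda_\ell$, then $L(H',\chi)$ is centered.
\end{lemma}

\begin{proof}
The form $\operatorname{Im}H'$ is even on $\Lambda_\ell$, so $E_\ell$ carries a line bundle $L_0$ of class $H'/2$. The bundle $L_0\otimes(-1)^*L_0$ has class $H'$ and trivial semicharacter, so it is the restriction of $L(H',\chi)$. Its divisors add up to $0$.
\end{proof}

\begin{proposition}\label{descent}
Assume that the root lines span $V$. Let $L$ be a centered line bundle with $G$-invariant class, whose degree on each $E_\ell$ is divisible by $m_\ell$. Then $L\cong\pi^*M$ for a line bundle $M$ on $X$.
\end{proposition}

\begin{proof}
For $g\in G$, the bundle $g^*L\otimes L^{-1}$ has class zero and is trivial on every root curve. It is therefore given by a character of $\Lambda$ that is trivial on every $\Lambda_\ell$, and so it is trivial by Lemma \ref{root lattice}. Thus $g$ has a unique lift to $L$ that is the identity on the fiber over $0$. These lifts define an action of $G$ on $L$.

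The restriction $L|_{E_\ell}$ is a power of $\OO(m_\ell[0])$, so it is a pullback from $E_\ell/G_\ell\cong\PP^1$. The natural action of $G_\ell$ on this pullback is trivial over $0$, so it agrees with ours. Hence a reflection $r\in G_\ell$ acts trivially on the fibers over $\fix(r)\cap E_\ell$, where $\fix(r)\subset A$ is its fixed locus. Every component of $\fix(r)$ is a translate of an abelian subvariety complementary to $E_\ell$, so it meets $E_\ell$. Along such a component $r$ acts on the fibers by a constant. Therefore $r$ acts trivially over all of $\fix(r)$.

By \eqref{CST}, the stabilizer of each point of $A$ acts trivially on the fiber over that point. Kempf's lemma \cite[Thm.~2.3]{DN} states that an equivariant bundle with this property descends to the quotient.
\end{proof}

\section{Quotients by irreducible groups}\label{sec irred}

In this section $X$ is smooth, $V$ is irreducible and $n\geq 2$.

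\subsection{Neighbors and weights}\label{sec weights}
Two root lines are \emph{neighbors} if they are distinct and not orthogonal. The \emph{star} of a root line $\ell$ consists of $\ell$ and its neighbors. The group $G_\ell$ permutes the neighbors of $\ell$ freely, because a reflection preserves only its root line and the lines orthogonal to it.

\begin{lemma}\label{star}
Every $G$-orbit of root lines meets the star of $\ell$. As $\ell'$ runs over this star, the groups $G_{\ell'}$ generate $G$ and the lattices $\Lambda_{\ell'}$ generate $\Lambda$. In particular, the star spans $V$.
\end{lemma}

\begin{proof}
An orbit spans $V$, so it is not orthogonal to $\ell$. A reflection whose root line is outside the star fixes $\ell$, so it permutes the star. The subgroup generated by the $G_{\ell'}$ is therefore normal. It contains a conjugate of each reflection, so it is $G$. The sum of the $\Lambda_{\ell'}$ is stable under each $r\in G_{\ell'}$, since $(1-r)\Lambda\subset\Lambda_{\ell'}$. It is thus $G$-stable and contains the lattice of every root line. By Lemma \ref{root lattice} it is $\Lambda$.
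\end{proof}

The area of $E_\ell$ is $|\omega(v,w)|$ for a basis $v,w$ of $\Lambda_\ell$. Define the \emph{weight} of $\ell$ by
\[a_\ell=\operatorname{area}(E_\ell)/m_\ell.\]
It depends only on the orbit of $\ell$. \emph{We rescale $H$ so that the smallest weight is $1$}, and we call root lines of weight 1 \emph{short}.

For lines $\ell=\CC v$ and $\ell'=\CC v'$, with $v,v'$ unit vectors, put $\kappa(\ell,\ell')=|H(v,v')|^2$. The projection $\ell\to\ell'$ multiplies areas by this number. So if a reflection $r'$ acts by $\zeta'$ on its root line $\ell'$, then
\begin{equation}\label{degree}
d(r',\ell):=\deg\bigl(1-r':E_\ell\to E_{\ell'}\bigr)=|1-\zeta'|^2\,\kappa(\ell,\ell')\,\frac{m_\ell a_\ell}{m_{\ell'}a_{\ell'}}.
\end{equation}

\begin{lemma}\label{pairs}
Let $\ell,\ell'$ be neighbors with $m:=m_\ell\geq m':=m_{\ell'}$. Write $a,a'$ for their weights and $\kappa=\kappa(\ell,\ell')$.
\begin{itemize}
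\item[1.] If $m=m'$, then $c:=|1-\zeta_m|^2\kappa$ lies in $\{1,2,3\}$, and $a'/a\in\{1,c,1/c\}$.
\item[2.] If $m>m'$, then $m'=2$ and $E_\ell\cong E_{\ell'}$. Moreover $a'/a$ is an integer, which is even if $m=4$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $r\in G_\ell$ and $r'\in G_{\ell'}$ act on their root lines by $\zeta_m$ and $\bar\zeta_{m'}$. Then $(1-r)(1-r')$ induces on $E_\ell$ the endomorphism
\[u=(1-\zeta_m)(1-\bar\zeta_{m'})\kappa,\qquad\text{of degree}\quad |u|^2=d(r',\ell)\,d(r,\ell').\]
Note that $0<\kappa<1$. If $m=m'$, then $u=c$ is real, hence an integer, and $0<c<4$. The integer $d(r',\ell)=ca/a'$ divides $c^2$, which proves 1.

If $m>m'$, then $u\in\End(E_\ell)=\Z[\zeta_m]$. Suppose $m'\geq 3$. The two curves are isogenous, so $\Q(\zeta_m)=\Q(\zeta_{m'})$ and $(m,m')=(6,3)$. Since $1-\zeta_6$ is a unit, we get $(1-\bar\zeta_3)\kappa\in\Z[\zeta_3]$, which is impossible. So $m'=2$, and $u=2\kappa(1-\zeta_m)$ forces $\kappa=1/2$. The product of the two degrees is then $3$, $2$ or $1$, for $m=3$, $4$ or $6$ respectively. Hence one of the two isogenies is an isomorphism. Finally, $a'/a=m/d(r',\ell)$ by \eqref{degree}, which gives the last assertion.
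\end{proof}

\begin{corollary}\label{integral}
All weights are integers, and $\omega(\Lambda_\ell,\Lambda)\subset a_\ell\Z$. In particular, $\omega$ is integral on $\Lambda$.
\end{corollary}

\begin{proof}
For two neighbors, the larger weight is a multiple of the smaller. Every orbit meets the star of a short line, so the weights are integers. Next, $m_\ell p_\ell=\sum_{r\in G_\ell}(1-r)$ maps $\Lambda$ into $\Lambda_\ell$. Hence
\[\omega(\Lambda_\ell,\Lambda)=\omega(\Lambda_\ell,p_\ell\Lambda)\subset m_\ell^{-1}\omega(\Lambda_\ell,\Lambda_\ell)=a_\ell\Z.\]
The last assertion follows from Lemma \ref{root lattice}.
\end{proof}

\subsection{The ramification divisor}\label{sec ram}
A prime divisor of $A$ whose inertia group has order $e$ is fixed pointwise by exactly $e-1$ reflections. So the ramification divisor of $\pi$ is
\[R=\sum_{r}\fix(r)\sim-\pi^*K_X,\]
where $r$ runs over all reflections. Its class is $G$-invariant, so by Schur's lemma it is $hH$ for a real number $h$.

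\begin{lemma}\label{count}
Let $\ell$ be short. Let $r_2,\ldots,r_k$ represent the $G_\ell$-conjugacy classes of reflections whose root line is a neighbor of $\ell$. Then
\[h=2+\sum_{i=2}^k d(r_i,\ell).\]
\end{lemma}

\begin{proof}
The divisor $\fix(r)$ is the fiber over $0$ of the map $1-r$ from $A$ to the root curve of $r$. Hence $\fix(r)\cdot E_\ell=d(r,\ell)$, and
\[hm_\ell=R\cdot E_\ell=\sum_r d(r,\ell).\]
The reflections in $G_\ell$ contribute $\sum_{\zeta^{m_\ell}=1}|1-\zeta|^2=2m_\ell$. The class of $r_i$ contributes $m_\ell\, d(r_i,\ell)$. The remaining reflections contribute $0$.
\end{proof}

\begin{proposition}\label{index}
If $A$ carries a centered line bundle of class $bH$, with $b$ a positive integer, then $h\leq b(n+1)$. In particular, we always have $h\leq 2n+2$.
\end{proposition}

\begin{proof}
The bundle has degree $b\,a_\ell m_\ell$ on $E_\ell$. By Corollary \ref{integral} and Proposition \ref{descent}, it is the pullback of a line bundle $M$ on $X$. Then $M$ is ample and $-K_X$ is numerically equivalent to $(h/b)M$. We now recall the argument of \cite{KO}. For integers $j\geq 1$, Kodaira vanishing says that $K_X+jM$ has no higher cohomology. For $j<h/b$ it has no sections either. Its Euler characteristic is a polynomial of degree $n$ in $j$, which cannot vanish at all of $1,\ldots,n+1$. So $h/b\leq n+1$.

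For the last assertion, use $L(2H,1)$, which exists by Corollary \ref{integral} and is centered by Lemma \ref{trivial chi}.
\end{proof}

\subsection{The case $h\leq n+1$}\label{sec equality}

\begin{proposition}\label{equality}
If $h\leq n+1$, then $A\cong E^n$ and $(A,G)$ is one of the examples \textup{(a)} and \textup{(b)}.
\end{proposition}

\begin{proof}
Keep the notation of Lemma \ref{count}. Let $\sigma$ generate $G_\ell$, and let $\ell_i$ be the root line of $r_i$. The planes $\Pi_i=\ell+\ell_i$ are $G_\ell$-stable, so their union contains the star of $\ell$. They therefore span $V$, and
\[n+1\leq k+1\leq h\leq n+1.\]
Thus $k=n$, every $d(r_i,\ell)$ is $1$, and $V=\ell\oplus\ell_2\oplus\cdots\oplus\ell_n$. In particular, any reflection whose root line is a neighbor of $\ell$ in $\Pi_i$ is $G_\ell$-conjugate to $r_i$. Since $G_\ell$ permutes the neighbors freely, $r_i$ is the only reflection with root line $\ell_i$. So $m_{\ell_i}=2$.

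For $j\geq 3$, the lines $\ell_j$ and $\sigma\ell_j$ span $\Pi_j\supset\ell$, so they are not both orthogonal to $\ell_2$. We choose the representative $r_j$ so that $\ell_j\not\perp\ell_2$.

Write $\Lambda_\ell=\Omega e_1$ with $\Omega$ a lattice in $\CC$, and put $E=\CC/\Omega$. For $i\geq 2$ put $e_i=r_ie_1$ and $f_i=e_1-e_i$. Since $d(r_i,\ell)=1$, we have $\Lambda_{\ell_i}=\Omega f_i$. The images of this lattice under $G_\ell$ lie in $\Lambda_{\ell_i}+\Lambda_\ell$. So Lemma \ref{star} gives
\[\Lambda=\Omega e_1\oplus\cdots\oplus\Omega e_n,\qquad G=\langle\sigma,r_2,\ldots,r_n\rangle.\]
In particular $A\cong E^n$. To find the action, we use the fact that \emph{a root line lying in none of the planes $\Pi_i$ is orthogonal to $e_1$}.

First, no two of the $f_i$ are orthogonal. Indeed, if $f_i\perp f_j$, then $i,j\geq 3$ and $(1-r_i)(1-r_j)=0$, so
\[f_2=r_if_2+r_jf_2-r_ir_jf_2.\]
The three vectors on the right span root lines. They have the form $f_2-\alpha f_i$, $f_2-\beta f_j$ and $f_2-\alpha f_i-\beta f_j$ with $\alpha\beta\neq 0$, so they are orthogonal to $e_1$. But $f_2$ is not, a contradiction.

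For distinct $i,j\geq 2$, the vector $r_if_j$ therefore lies in none of the planes, and $H(f_j,e_i)=H(r_if_j,e_1)=0$. So $r_j$ fixes $e_i$. This means that $r_j$ acts on the basis $e_1,\ldots,e_n$ as the transposition $(1\ j)$. Hence $G=\langle\sigma,S_n\rangle$, and $H(e_1,e_j)$ has the same value for all $j\geq 2$.

If this value is zero, then $\sigma$ multiplies $e_1$ by a root of unity and fixes the other $e_j$. This is (a).

Otherwise $\CC e_j=r_j\ell$ is a neighbor of $\ell$ in $\Pi_j$, so it lies in the $G_\ell$-orbit of $\ell_j$. Hence $m_\ell=m_{\ell_j}=2$ and $\sigma e_j\in\CC f_j$. As $\sigma e_j-e_j\in\ell$, we get $\sigma e_j=e_j-e_1$, while $\sigma e_1=-e_1$. So $\sigma$ replaces the coordinate $x_1$ of $E^n$ by $x_{n+1}:=-(x_1+\cdots+x_n)$ and keeps $x_2,\ldots,x_n$. It is the transposition $(1\ \,n+1)$, and this is (b).
\end{proof}

\subsection{Removing the factor 2}\label{sec two}
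It remains to find a centered line bundle of class $H$ when $n\geq 3$. The bound $h\leq 2n+2$ first restricts the angles between short lines.

\begin{lemma}\label{angles}
Assume that $n\geq 3$ and that all reflections have order $2$. If $\ell,\ell'$ are short neighbors, then $\kappa(\ell,\ell')=1/4$.
\end{lemma}

\begin{proof}
Otherwise $c=4\kappa(\ell,\ell')$ is 2 or 3, by Lemma \ref{pairs}. The corresponding reflections $r,r'$ then generate a dihedral group $D$ of order $4c$. Its $2c$ reflections are conjugate to $r$ or $r'$, so their root lines are short. Put $\Pi=\ell+\ell'$. The group $D$ contains the element $z$ that acts as $-1$ on $\Pi$ and trivially on $\Pi^\perp$. Let $P\supset D$ be the pointwise stabilizer of $\Pi^\perp$ in $G$.

\emph{If $c=2$, then $P$ contains a reflection outside $D$, and so $|P|\geq 16$.} Indeed, $d(r',\ell)=d(r,\ell')=2$, so there are 2-torsion points $x\in E_\ell$ and $x'\in E_{\ell'}$ with $r'x\neq x$ and $rx'\neq x'$. The point $y=x+x'$ is fixed by $z$, but by none of the four reflections $r,r',zr,zr'$ of $D$. Translate $y$ by a vector $w\in\Pi^\perp$. For $w$ outside countably many proper affine subspaces, no element outside $P$ fixes the resulting point. The stabilizer of that point is then the stabilizer of $y$ in $P$. This group contains $z$, so by \eqref{CST} it contains a reflection, which is not in $D$.

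\emph{At least $(n-2)|P|/2$ root lines are neither contained in $\Pi$ nor orthogonal to $\Pi$.} Indeed, by Lemma \ref{star} there are $n-2$ neighbors of $\ell$ that are independent modulo $\Pi$. Since $P$ acts trivially on $V/\Pi$, they lie in distinct $P$-orbits. For the same reason, an element of $P$ that preserves one of these lines $u$ fixes the hyperplane $\Pi^\perp+u$ pointwise. At most two elements of $G$ do so, which proves the claim.

Now let $\ell_*,\ell'_*$ be the root lines of $zr,zr'$. They are the lines of $\Pi$ orthogonal to $\ell$ and $\ell'$, and these four lines are distinct. Consider the cycles $Z=[E_\ell]+[E_{\ell_*}]$ and $Z'=[E_{\ell'}]+[E_{\ell'_*}]$. For a reflection $s$ with root line $u$, formula \eqref{degree} and Pythagoras' theorem give
\[\fix(s)\cdot Z=\frac{4}{a_u}\bigl(\kappa(u,\ell)+\kappa(u,\ell_*)\bigr)=\fix(s)\cdot Z'.\]
This number is $4$ if $s\in D$. It is at least 2 whenever $u\not\perp\Pi$, because $u$ is then orthogonal to at most one of the four lines. Summing over $s$, we obtain
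\[4h=R\cdot Z\geq\begin{cases}4\cdot 4+2+16(n-2)=16n-14&\text{if }c=2,\\ 6\cdot 4+12(n-2)=12n&\text{if }c=3.\end{cases}\]
For $n\geq 3$ both values exceed $8n+8$, contradicting Proposition \ref{index}.
\end{proof}

\begin{proposition}\label{existence}
If $n\geq 3$, then $A$ carries a centered line bundle of class $H$.
\end{proposition}

\begin{proof}
\emph{Case 1: $\zeta_6\Lambda=\Lambda$.} Put $\zeta=\zeta_6$ and $\chi(v)=(-1)^{\omega(v,\zeta v)}$. This is a semicharacter for $H$, because $\zeta+\bar\zeta=1$ gives
\[\omega(v,\zeta w)+\omega(w,\zeta v)=\omega(v,\zeta w)-\omega(v,\bar\zeta w)\equiv\omega(v,w)\pmod 2.\]
The bundle $L=L(H,\chi)$ is invariant under $\zeta$. So the sum of the points of a divisor of $L|_{E_\ell}$ is fixed by $\zeta$. This sum is $0$, since $1-\zeta$ is a unit.

If some $m_\ell$ is 3 or 6, then every root curve has an automorphism of order 3, by Lemmas \ref{star} and \ref{pairs}. By Lemma \ref{root lattice} we are then in Case 1. Two cases are left.

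\medskip
\emph{Case 2: some $m_\ell$ is $4$.} By Lemmas \ref{star} and \ref{pairs}, each root line $\ell'$ has even weight or has $m_{\ell'}=4$. In the first case $\omega(\Lambda_{\ell'},\Lambda)\subset 2\Z$ by Corollary \ref{integral}. In the second, $2p_{\ell'}=1-r$ for the involution $r\in G_{\ell'}$, so $\omega(\Lambda_{\ell'},\Lambda)\subset\frac12\omega(\Lambda_{\ell'},\Lambda_{\ell'})\subset 2\Z$. Thus $\omega$ is even on $\Lambda$, and $L(H,1)$ is centered by Lemma \ref{trivial chi}.

\medskip
\emph{Case 3: all $m_\ell$ are $2$, and $\zeta_6\Lambda\neq\Lambda$.} Let $\ell$ be short, and let $\ell'$ be a neighbor with reflection $r'$. Then $a_{\ell'}=4\kappa(\ell,\ell')$, by Lemma \ref{angles} if $\ell'$ is short and by Lemma \ref{pairs} if it is not. So $d(r',\ell)=1$, that is,
\begin{equation}\label{long}
\Lambda_{\ell'}=(1-r')\Lambda_\ell.
\end{equation}
With Lemma \ref{star}, this shows that the lattices of the short lines generate $\Lambda$ and that all root curves are isomorphic. In particular, no root curve has multiplication by $\zeta_6$.

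Let $W$ be the group generated by the reflections with short root line. Fix a short line $\ell$, with reflection $\sigma$, and write $\Lambda_\ell=\Omega e$ with $\Omega=\Z+\Z\tau$. Put $\langle v,w\rangle=2H(v,w)/H(e,e)$. Let $F$ be the set of vectors $re$, where $r$ is the reflection of a short neighbor of $\ell$. For $f\in F$, Lemma \ref{angles} gives $\langle f,e\rangle=1$, and hence $\sigma f=f-e$. The root line $\CC(re-e)$ of $r$ is thus $\sigma r\ell$. This shows that distinct $W$-orbits of short lines are orthogonal.

We claim that $t=\langle f,f'\rangle$ is an integer for all $f,f'\in F$. The vectors $f,\sigma f,f'$ span short root lines, and $\langle\sigma f,f'\rangle=t-1$. By Lemma \ref{angles}, $|t|$ and $|t-1|$ lie in $\{0,1,2\}$. They are not both 2, since $f$ and $\sigma f$ are not proportional. So either $t\in\Z$, or $|t|=|t-1|=1$ and $t=\zeta_6^{\pm1}$. If $s$ is the reflection of $\CC f'$, then $1-s$ maps $\Omega f$ into $\Omega f'$ and sends $f$ to $tf'$. Hence $t\Omega\subset\Omega$, which excludes $t=\zeta_6^{\pm 1}$.

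So $\langle\ ,\ \rangle$ is integer valued on the group $Q$ generated by $e$ and $F$. This group is $W$-stable. Indeed, the reflection $s$ of a short line in the star of $\ell$ is $v\mapsto v-\langle v,b\rangle b$, with $b=e$ or $b=e-se$. The other generators of $W$ fix $e$ and permute $F$. Consequently
\[\sum_{g\in W}\Lambda_{g\ell}=\sum_{g\in W}\Omega\, ge=Q\oplus\tau Q.\]
Here the last sum is direct, and $\omega$ vanishes on both summands, because $H$ is real on $Q$. The formula
\[\chi(x+\tau y)=(-1)^{\omega(x,\tau y)}\qquad(x,y\in Q)\]
therefore defines a semicharacter on this lattice. It is trivial on each $\Lambda_{g\ell}$, since $\omega(ge,\tau ge)=\pm2$.

The lattice $\Lambda$ is the orthogonal sum of such lattices, one for each $W$-orbit of short lines. The product of their semicharacters is a semicharacter $\chi$ for $H$ that is trivial on the lattice of every short line. Any other root line $\ell'$ has a short neighbor $\ell$. By \eqref{long}, an element of $\Lambda_{\ell'}$ has the form $v-r'v$ with $v\in\Lambda_\ell$. Since $r'$ is self-adjoint, $\omega(v,r'v)=0$, and so $\chi(v-r'v)=\chi(v)\chi(-r'v)=1$. By Lemma \ref{trivial chi}, $L(H,\chi)$ is centered.
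\end{proof}

For $n\geq 3$, Propositions \ref{existence} and \ref{index} give $h\leq n+1$. Proposition \ref{equality} then proves $(1)\Rightarrow(4)$, and Theorem \ref{main} follows.

\begin{rem}
The hypothesis $n\geq 3$ entered only through the final inequality in the proof of Lemma \ref{angles}. The exceptional pair of \cite{ALAQ} has $A=(\CC/\Z[i])^2$, $|G|=16$ and $A/G\cong\PP^2$. It has six root lines, all short, and $h=6=2n+2$. So in dimension 2 the factor 2 cannot be removed.
\end{rem}

\end{document}
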